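# Exact tunneling exponents for vacuum decay nucleated by conical defects

Claude

*Autonomous unpublished manuscript*

**Abstract**

The exponent $B$ for false vacuum decay in the fixed gravitational field of a gauge cosmic string, a global monopole, or a static junction of strings is determined exactly. The potential may be any continuous function of any number of scalar fields, and nothing is assumed about the thickness, shape or position of the bubble wall. The result is $B=\Theta B_4$, where $B_4$ is the flat-space bounce action and $\Theta$ is the fraction of the full solid angle left by the defect. This is the extreme case of the inequality $\Theta B_4\le B\le B_4$, which is proved for every open ultrastatic spacetime obeying the null energy condition. The same statements hold for the barrier to thermal nucleation.

---

A first-order phase transition in the laboratory usually starts at an impurity. The early universe may have had impurities of its own, in the form of strings and monopoles left by earlier stages of symmetry breaking, and some may survive in a present vacuum which is itself only metastable. Because nucleation rates depend exponentially on the tunneling action, it is important to know how far such objects can lower that action.

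In empty flat space the decay is mediated by Coleman's bounce [1], whose $O(4)$ symmetry has been established for one field [2] and for several [3]. Hiscock [4] showed that the deficit angle of a string or global monopole reduces the action. He assumed a thin wall, a bubble centered on the defect, and a core of negligible size. Gravitational backreaction has since been included for strings [5] and string clouds [6], again for centered thin walls. A separate line of work treats defects coupled directly to the tunneling field in flat space [7], for which Jinno and Matake have proved symmetry of the bounce along the defect [8]. These results leave open whether a thick, displaced or distorted bubble can take greater advantage of a deficit angle than the one in Ref. [4].

In this letter the tunneling exponent is minimized over all field histories, for an arbitrary potential. As in Ref. [4], the metric is held fixed, the defect is unaffected by the transition, and the tunneling fields are minimally coupled to it through gravity alone. On every conical background with nonnegative curvature the exponent is found to be exactly $\Theta B_4$. For geometries which are not cones, such as a resolved core or several separated strings, $\Theta B_4$ remains a lower bound and is approached when the bubble is large.

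The difficult part is the lower bound. For one field it could be obtained from the rearrangement inequality of Balogh and Kristály [9]. For several fields rearrangement is not available, and the reflection arguments of Refs. [3,8] require mirror planes which a general background lacks. The method used here is to cut an arbitrary configuration into layers, chosen one after another so that each costs at least as much as a critical thin-wall bubble. Three of its ingredients are borrowed. The view of a bounce as a sum of thin walls is due to Espinosa [10], and underlies the tunneling potential formalism [11]. The trial configurations for the upper bound extend the sliding wall of Brown [12]. Measuring wall tension by a distance in field space is standard in the theory of phase boundaries [13].

The spacetimes to be considered are ultrastatic,

$$ds^2=-dt^2+g_\Sigma , \tag{1}$$

with $\Sigma$ complete, connected and noncompact. For such a metric the null energy condition says that $\Sigma$ has nonnegative Ricci curvature. It will be assumed either that $\Sigma$ is smooth and satisfies this condition, or that it has nonnegative curvature in the sense of Alexandrov and is smooth off a closed set of zero volume. The second case admits conical lines and points. Below, $X$ denotes either the Euclidean section $\mathbb R\times\Sigma$, of dimension $n=4$, or $\Sigma$ itself, with $n=3$. In all these cases $X$ satisfies the curvature-dimension condition $CD(0,n)$ [14,15].

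Two geometric theorems are needed. Let $v(r)$ be the volume of the ball of radius $r$ about a point $p$ of $X$, and let $\omega_n$ be the volume of the Euclidean unit ball. The Bishop–Gromov theorem [15] states that

$$\Theta_p(r)=\frac{v(r)}{\omega_n r^n} \tag{2}$$

is nonincreasing and at most unity. It follows that $v$ is locally Lipschitz, with

$$v'(r)\le n\,v(r)/r . \tag{3}$$

The limit $\Theta=\Theta_p(\infty)$ is independent of $p$. Slicing a four-dimensional ball in time shows that $\Theta$ is the same for $\Sigma$ and for $\mathbb R\times\Sigma$.

The second theorem is the sharp isoperimetric inequality of Brendle [16], extended to $CD(0,n)$ spaces in Theorem 1.1 of Ref. [9]. It states that a bounded set of volume $U$ has boundary area (Minkowski content) at least $I(U)=n(\Theta\omega_n)^{1/n}U^{(n-1)/n}$. Combined with the coarea inequality [17], it gives

$$\int_X|\nabla u|\ \ge\ \int_0^\infty I\big(\mathrm{vol}\{u>t\}\big)\,dt \tag{4}$$

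for every Lipschitz function $u\ge0$ of compact support.

The principal examples are cones, for which $\Theta_p(r)=\Theta$ at every $r$ when $p$ is an apex. A gauge string of tension $\mu$ has deficit angle $8\pi G\mu$ [18], so that

$$g_\Sigma=dz^2+d\rho^2+C_s^2\rho^2d\phi^2,\qquad \Theta=C_s=1-4G\mu . \tag{5}$$

A global monopole of scale $\eta$ has [19]

$$g_\Sigma=dr^2+C_M^2r^2d\Omega^2,\qquad \Theta=C_M^2=1-8\pi G\eta^2 . \tag{6}$$

A static junction of semi-infinite strings is a cone over a sphere of unit curvature with conical deficits $8\pi G\mu_i$, and the Gauss–Bonnet theorem gives $\Theta=1-2G\sum\mu_i$. Separated parallel strings do not form a cone, but belong to the class considered, with $\Theta=1-4G\sum\mu_i$.

The fields $\Phi$ take values in $\mathbb R^N$. The potential $V$ is continuous, vanishes at the false vacuum $\Phi=0$, is nonnegative near it, and is negative somewhere. Its depth $D=-\inf V$ may be infinite. A configuration on $X$ is a Lipschitz map of compact support, with action

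$$S[\Phi]=\int_X\left(\tfrac12|\nabla\Phi|^2+V(\Phi)\right). \tag{7}$$

For $X=\Sigma$ this is the static energy, written $E$, with positive and negative parts $E_\pm\ge0$. The tunneling exponent is

$$B=2\inf\int d\tau\left(\tfrac12\int_\Sigma|\partial_\tau\Phi|^2+E_+[\Phi(\tau)]\right), \tag{8}$$

where the infimum is over all Lipschitz, compactly supported histories leading from $\Phi=0$ to a configuration with $E<0$. Optimizing the time parametrization turns Eq. (8) into the WKB barrier penetration integral $2\int\sqrt{2E_+}\,d\ell$ along the most probable escape path [20].

It is convenient to express $B$ as the height of a mountain pass. A *family* will mean a set of configurations $\Phi_s$, $0\le s\le1$, with $\Phi_0=0$ and $S[\Phi_1]<0$. They are required to be supported in a common compact set, and to be continuous in $s$ both uniformly and in the $L^2$ norm of the gradient. Let $P(X)$ be the infimum over families of $\max_sS[\Phi_s]$. Then $P(\Sigma)$ is the energy barrier for thermal nucleation, while

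$$B=P(\mathbb R\times\Sigma). \tag{9}$$

To prove Eq. (9), first take a history on $\tau_0\le\tau\le\tau_1$, extended by zero to earlier times, for which the integral in Eq. (8) equals $J$. The configurations $\Phi(\min\{s-|\tau|,\tau_1\})$ vanish at $s=\tau_0$ and never have action greater than $2J$. Their action is negative for large $s$, since the central plateau contributes $2(s-\tau_1)E[\Phi(\tau_1)]$. Thus $P\le B$.

Conversely, along any family the quantity $\int E_-[\Phi_s(\tau)]\,d\tau$ is continuous, zero at $s=0$ and positive at $s=1$. It therefore takes any sufficiently small positive value $q$ at some $s$. That configuration has a time slice with $E<0$. Cutting there gives two histories, one reversed in time, whose integrals add up to $S[\Phi_s]+q$. Letting $q\to0$ gives $B\le P$.

The flat-space values will be written $B_n=P(\mathbb R^n)$. A standard scaling argument identifies $B_4$ with the usual bounce action. Split the action into gradient and potential parts, $S=S_K+S_V$, and let $b_0$ be the infimum of $S_K^2/(4|S_V|)$ over configurations with $S_V<0$. If $b_0>0$, then $S\ge S_K-S_K^2/(4b_0)$ for every configuration, and $S_K$ must pass through $2b_0$ along any family. Hence $B_4\ge b_0$. On the other hand, the dilations of a configuration have action $\lambda^2S_K+\lambda^4S_V$, with maximum $S_K^2/(4|S_V|)$, and at small $\lambda$ they can be joined to zero by scaling the amplitude. So $B_4=b_0$. This is the reduced problem whose minimizer, when it exists, yields the bounce of least action [2,3].

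The main result can now be stated. For $n=3$ or $4$, and every point $p$ of $X$,

$$\Theta\,B_n\ \le\ P(X)\ \le\ \Theta_p(0^+)\,B_n\ \le\ B_n . \tag{10}$$

If $D$ is finite, then in addition, for every $r>0$,

$$P(X)\ \le\ \Theta_p(r)\,B_n+11\,\big[1-\Theta_p(r)\big]\,\Theta_p(r)^{-n/(n-1)}\,D\,r^n . \tag{11}$$

Both sides of Eq. (10) will be obtained by comparison with a sum of thin-wall actions. Fix $\epsilon>0$. In flat space a wall of tension $\sigma$, across which the energy density drops by $\epsilon$, has critical radius $R(\sigma)=(n-1)\sigma/\epsilon$ and action

$$b(\sigma)=\max_{r\ge0}\ \omega_n\left(n\sigma r^{n-1}-\epsilon r^n\right)=\omega_n\sigma R^{n-1}=\frac{\epsilon\,\omega_nR^n}{n-1}. \tag{12}$$

For $n=4$ this is $27\pi^2\sigma^4/2\epsilon^3$. On field space define the weights

$$a_k(\xi)=\big[\,2\max\{V(\xi)+k\epsilon,\ \epsilon\}\,\big]^{1/2},\qquad k=1,2,\dots \tag{13}$$

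A *chain* consists of a rectifiable curve from $0$ to a point $\xi_*$, divided into $m\ge1$ consecutive arcs, together with numbers $\sigma_1,\dots,\sigma_m$, such that

$$\int_{\mathrm{arc}\ k}a_k\,|d\xi|\le\sigma_k,\qquad V(\xi_*)\le-m\epsilon . \tag{14}$$

Arcs of zero length are allowed. Chains exist, since $V$ is negative somewhere. Let $\beta$ be the infimum of $\sum_kb(\sigma_k)$ over all $\epsilon$ and all chains. It depends only on $V$ and $n$.

The upper bound is proved first. Given a chain, traverse its $k$th arc at speed $a_k$. This defines a Lipschitz curve $\Psi(z)$, whose $k$th arc occupies an interval $z_{k-1}\le z\le z_k$, with $z_0=0$. Set $\Psi=0$ for $z<0$ and $\Psi=\xi_*$ for $z>z_m$. With $d(x,p)$ the distance in $X$, consider

$$\Phi_s(x)=\Psi\big(s-d(x,p)\big),\qquad s\ge0 . \tag{15}$$

These configurations start from zero and have the continuity required of a family. The $k$th arc fills a shell of outer radius $r_k=\max\{s-z_{k-1},0\}$, across which $\int a_k^2\,dr\le\sigma_k$. In that shell the action density is at most $a_k^2-k\epsilon$, by Eq. (13). Inside all the shells it is at most $-m\epsilon$. A point of the $k$th shell lies in exactly $k$ of the balls of radii $r_1,\dots,r_m$, so

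$$S[\Phi_s]\le\sum_{k=1}^m\left[\int_{\mathrm{shell}\ k}a_k^2\,v'(r)\,dr-\epsilon\,v(r_k)\right]. \tag{16}$$

For $s>z_m$, Eq. (3) bounds the $k$th bracket by $v(r_k)\,[\,n\sigma_k/(s-z_m)-\epsilon\,]$. The action is therefore negative for large $s$.

To bound the action at every $s$, define

$$h_k=\sup_{r>0}\ v(r)\left(\frac{n\sigma_k}{r}-\epsilon\right)=\sup_{r>0}\ \Theta_p(r)\,\omega_n\left(n\sigma_kr^{n-1}-\epsilon r^n\right), \tag{17}$$

which is nonnegative. By Eq. (3), $\sigma_kv'(r)\le h_k+\epsilon v(r_k)$ throughout the $k$th shell. Hence the $k$th bracket in Eq. (16) is at most $h_k$, and

$$P(X)\le\sum_kh_k . \tag{18}$$

Since $h_k\le\Theta_p(0^+)\,b(\sigma_k)$, it follows that $P(X)\le\Theta_p(0^+)\beta$.

For the lower bound it may be assumed that $\Theta>0$. Take any family $\Phi_s$, and let $\Omega$ be the volume of a compact set containing all the supports. Fix $\epsilon$ so small that $S[\Phi_1]<-2\epsilon\Omega$. Then fix $m\ge1$ so that $V(\Phi_s(x))\ge-m\epsilon$ for all $s$ and $x$. Let $\nu(t)=\Theta\,\omega_nR(t)^n$, a continuous increasing function with $\nu(0)=0$.

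For each $s$, nested compact sets $F_0\subset F_1\subset\dots\subset F_m$ in field space are now constructed, starting from $F_0=\{0\}$. Given $F_{k-1}$, let $w_k(\xi)$ be the distance from $F_{k-1}$ to $\xi$ measured with the line element $a_k|d\xi|$. Put

$$U_k(t)=\mathrm{vol}\{x:\ w_k(\Phi_s(x))>t\},\qquad \sigma_k=\inf\{t\ge0:\ U_k(t)\le\nu(t)\},\qquad F_k=\{w_k\le\sigma_k\}. \tag{19}$$

In words, the set grows until the volume not yet reached has fallen to that of a critical bubble with the accumulated tension. The function $U_k$ is nonincreasing, right-continuous and at most $\Omega$. Therefore

$$U_k(\sigma_k)\le\nu(\sigma_k),\qquad U_k(t)\ge\nu(\sigma_k)\quad\text{for }0\le t<\sigma_k . \tag{20}$$

Let $L_k$ be the layer of $X$ in which $\Phi_s$ lies in $F_k$ but not in $F_{k-1}$. The function $u=\min\{w_k(\Phi_s),\sigma_k\}$ is Lipschitz with compact support. Almost everywhere, its gradient vanishes outside $L_k$ and is bounded by $a_k|\nabla\Phi_s|$ inside. Equations (4), (20) and (12) then give

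$$\int_{L_k}a_k|\nabla\Phi_s|-\epsilon\,U_k(\sigma_k)\ \ge\ \sigma_k\,I\big(\nu(\sigma_k)\big)-\epsilon\,\nu(\sigma_k)=\Theta\,b(\sigma_k). \tag{21}$$

The rest of the argument depends on the sign of

$$g(s)=\min\{V(\xi)+k\epsilon:\ \xi\in F_k,\ 1\le k\le m\}. \tag{22}$$

Suppose first that $g(s)\ge0$. Then $\tfrac12a_k^2\le V+(k+1)\epsilon$ on $F_k$, so that in $L_k$

$$\tfrac12|\nabla\Phi_s|^2+V\ \ge\ a_k|\nabla\Phi_s|-\tfrac12a_k^2+V\ \ge\ a_k|\nabla\Phi_s|-(k-1)\epsilon-2\epsilon . \tag{23}$$

In $L_k$ the field lies outside exactly $k-1$ of the sets $F_1,\dots,F_m$. Where it lies outside all $m$ of them, the action density is at least $-m\epsilon$. Where $\Phi_s=0$, the density vanishes almost everywhere. Since $U_k(\sigma_k)$ is the volume in which the field lies outside $F_k$, integration and Eq. (21) yield

$$S[\Phi_s]\ \ge\ \sum_{k=1}^m\left[\int_{L_k}a_k|\nabla\Phi_s|-\epsilon\,U_k(\sigma_k)\right]-2\epsilon\Omega\ \ge\ \Theta\sum_{k=1}^mb(\sigma_k)-2\epsilon\Omega . \tag{24}$$

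Suppose instead that $g(s)\le0$. Then some $F_k$ contains a point $\xi_*$ with $V(\xi_*)\le-k\epsilon$. This point is joined to $F_{k-1}$ by an arc of weighted length at most $\sigma_k$. The start of that arc is joined to $F_{k-2}$ in the same way, and so on back to $0$. (Shortest arcs exist because the weights are continuous and bounded below by $\sqrt{2\epsilon}$.) The result is a chain with $k$ arcs, and therefore

$$\sum_{j=1}^mb(\sigma_j)\ \ge\ \beta . \tag{25}$$

It remains to find a value of $s$ at which both conclusions hold. At $s=0$ all the $F_k$ equal $\{0\}$, so $g(0)=\epsilon>0$. At $s=1$ Eq. (24) is false, by the choice of $\epsilon$, so $g(1)<0$. It is thus enough to show that $g$ is continuous.

Because $\nu(\sigma_k)\le\Omega$, the $\sigma_k$ are bounded uniformly in $s$. All the $F_k$ and all the field values therefore lie in a fixed ball, on which each weighted distance is equivalent to the Euclidean one. Assume that $F_{k-1}$ varies continuously with $s$ in the Hausdorff distance. Then $w_k(\Phi_s(x))$ is continuous in $s$, uniformly in $x$. If this function changes by at most $\delta$, the new volume function evaluated at $\sigma_k+\delta$ is at most $U_k(\sigma_k)\le\nu(\sigma_k+\delta)$. So $\sigma_k$ increases by at most $\delta$, and by symmetry it decreases by at most $\delta$. Since $F_k$ is the closed $\sigma_k$-neighborhood of $F_{k-1}$ in a path metric, it too varies continuously. By induction this holds for every $k$, and $g$ is continuous.

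At a zero of $g$, Eqs. (24) and (25) together give $S[\Phi_s]\ge\Theta\beta-2\epsilon\Omega$. Letting $\epsilon\to0$ for the fixed family, and then taking the infimum over families, shows that $P(X)\ge\Theta\beta$. In flat space the upper and lower bounds coincide, so

$$\beta=B_n , \tag{26}$$

and Eq. (10) is proved. Equation (26) is also a rigorous, discrete form of the variational principle of Refs. [10,11], valid for any number of fields.

Equation (11) follows from a closer estimate of $h_k$. Fix $r$ and write $\Theta_r=\Theta_p(r)$. Radii greater than $r$ contribute at most $\Theta_rb(\sigma_k)$ to the supremum in Eq. (17). Smaller radii contribute at most $n\omega_n\sigma_kr^{n-1}$. By Eq. (12), this is also at most $\Theta_rb(\sigma_k)$ unless $R(\sigma_k)<(n/\Theta_r)^{1/(n-1)}r$. In that exceptional case,

$$h_k\le b(\sigma_k)\le c_n\,\epsilon\,\Theta_r^{-n/(n-1)}r^n,\qquad c_n=\frac{\omega_n\,n^{n/(n-1)}}{n-1}, \tag{27}$$

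where $c_3$ and $c_4$ are both less than $11$. In either case, then,

$$h_k\le\Theta_r\,b(\sigma_k)+11\,(1-\Theta_r)\,\epsilon\,\Theta_r^{-n/(n-1)}r^n . \tag{28}$$

Every chain has $m\epsilon\le D$. Summing over $k$ and using Eqs. (18) and (26) gives Eq. (11).

On a cone, choosing $p$ at an apex makes the two bounds in Eq. (10) equal. The exact exponents are therefore

$$B_{\rm string}=(1-4G\mu)\,B_4,\qquad B_{\rm monopole}=(1-8\pi G\eta^2)\,B_4,\qquad B_{\rm junction}=\Big(1-2G\sum_i\mu_i\Big)B_4 , \tag{29}$$

and the thermal barrier $B_3$ is multiplied by the same factors. When the flat-space bounce exists, the same function of distance from the apex solves the field equations on the cone, since the radial Laplacian is unchanged. Its action is $\Theta B_4$, so the centered bubble attains the minimum.

The monopole value agrees with the thin-wall result of Ref. [4]. The string value corrects it. A single factor $C^2$ was used there for both defects, but the volume element of Eq. (5) contains only one power of $C_s$. The fractional reduction is thus $4G\mu$ rather than $8\pi G\mu$.

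Equation (11) has two consequences for backgrounds which are not cones, provided $V$ is bounded below. The first is that any curvature catalyzes the decay. Such a potential obeys $V\ge-c|\xi|^{2n/(n-2)}$ for some $c$, so the Sobolev inequality gives $B_n>0$. If $p$ is a conical point, or a smooth point of nonzero curvature, then $\Theta_p(r)<1$ for all $r>0$, by the equality case of Bishop's theorem. Taking $r$ small in Eq. (11) then gives the strict inequality $P(X)<B_n$.

The second is that large bubbles are sensitive only to the total deficit. Replacing $V$ by $V/L^2$ enlarges the flat-space bubble by a factor $L$, multiplies $B_n$ by $L^{n-2}$, and divides $D$ by $L^2$. Letting first $L$ and then $r$ tend to infinity in Eq. (11), and using the lower bound, gives

$$\lim_{L\to\infty}\frac{P(X)}{B_n}=\Theta . \tag{30}$$

Within the class considered, the core can therefore be neglected for large bubbles, and no core structure improves on the ideal cone. The deficits of parallel strings simply add once the bubble is much larger than their separation.

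Does the factor survive when the vacuum energy is allowed to gravitate? For a straight string there is an exact solution for which it does. Take any Coleman–De Luccia bounce [21], with a wall of any thickness, and remove a wedge, as is done for a black hole threaded by a string [22]:

$$ds^2=d\zeta^2+\varrho(\zeta)^2\left(d\psi^2+\cos^2\!\psi\,d\chi^2+C_s^2\sin^2\!\psi\,d\phi^2\right),\qquad \Phi=\Phi(\zeta). \tag{31}$$

The field equations are local, so they still hold away from the surface $\psi=0$. That surface is fixed by rotations in $\phi$, and hence is extremal. It carries the deficit $8\pi G\mu$ required of a Nambu–Goto worldsheet. The curvature concentrated on it adds $16\pi G\mu$ times its area to the integral of the Ricci scalar [23], and the resulting term in the Einstein action cancels the Nambu–Goto action. All remaining terms are multiplied by $C_s$. The same is true for the false vacuum containing the string, so the action difference is exactly $(1-4G\mu)B_{\rm CDL}$.

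This differs from the equal-tension thin-wall expression of Ref. [5], where the spatial sections of the wall were given a round metric; in Eq. (31) they have conical points. It is not proved here that this solution has the least action. With dynamical gravity, that question is open even in the absence of a string.

On a fixed background, Eq. (10) limits the gain in the exponential part of the rate to a factor $\exp[(1-\Theta)B_4]$, and Eq. (29) shows that this limit is attained. The factor is $\exp(4G\mu B_4)$ for a string and $\exp(6G\mu B_4)$ for a junction of three equal strings, so junctions have the smaller exponent. The conclusion of Ref. [4], that small deficits matter only for very long-lived false vacua, thus holds at the level of the exponent for every potential and every bubble shape.

The determinant prefactor has not been calculated here. Nor does the proof cover backgrounds with a nontrivial redshift, such as black holes, or direct couplings between the defect and the tunneling fields. Within its assumptions, however, Eq. (10) shows that a substantially larger reduction cannot come from the curvature of space, and must be sought in effects of these other kinds.
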